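\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\title{Boundary Layer Solutions to Charge-Conserving Poisson--Boltzmann Equations with Arbitrary Total Charge in General Bounded Smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the charge-conserving Poisson--Boltzmann (CCPB) equation with a small parameter $\e$ in a bounded smooth domain, for any number of species and variable Robin or Dirichlet data, without assuming electroneutrality. When cations and anions are both present, we expand the potential to every order in $\sqrt\e$. The error bound holds on the whole domain and is uniform in the total charge. For a fixed nonzero charge we identify the limit and find that
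\begin{itemize}
\item the excess charge collects in a layer of width $\e$ inside the Debye layer of width $\sqrt\e$;
\item this layer absorbs species in decreasing order of valence, removing some of them from the bulk entirely;
\item the potential drop across the layers is logarithmic in $\e$, with an explicit coefficient that jumps when a species is exhausted.
\end{itemize}
When all valences have the same sign, we obtain a uniform leading-order formula whose interior part is the boundary blow-up solution of Liouville's equation. The main tool is an expansion for the local Poisson--Boltzmann equation whose constants do not depend on the size of the boundary potential.
\end{abstract}

\section{Introduction}
An electrolyte screens a charged wall by forming a thin double layer. If the ions are supplied by a reservoir, the potential solves a Poisson--Boltzmann (PB) equation
\begin{equation}\label{PB}
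-\e\Delta\phi_\e=f(\phi_\e)\quad\text{in }\Omega,
\end{equation}
where $f$ is smooth, $f'<0$ and $f(\phi^*)=0$. In a closed container the amount $m_i>0$ of each species is prescribed, and the potential solves the CCPB equation
\begin{equation}\label{CC}
-\e\Delta\phi_\e=\sum_{i=1}^Iz_i\rho_{i,\e}\quad\text{in }\Omega,\qquad
\rho_{i,\e}=\frac{m_ie^{-z_i\phi_\e}}{\int_\Omega e^{-z_i\phi_\e}\dd x}.
\end{equation}
The valences $z_i$ are nonzero. Species of equal valence can be merged, so we take $z_1>\dots>z_I$. Throughout,
\[
h=\sqrt\e,\qquad q=z\cdot m=\sum_iz_im_i,
\]
and $q$ is the total charge. With $\nu$ the outer unit normal, the boundary condition is
\begin{equation}\label{BC}
\phi_\e+\gamma h\,\partial_\nu\phi_\e=g\quad\text{on }\Gamma=\partial\Omega .
\end{equation}
We always assume the following.
\begin{itemize}
\item[(A1)] $\Omega\subset\R^d$, $d\ge2$, is a bounded smooth domain. Its boundary may be connected or not.
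\item[(A2)] $g,\gamma\in C^\infty(\Gamma)$, and either $\gamma>0$ (Robin case) or $\gamma\equiv0$ (Dirichlet case).
\end{itemize}

The closest earlier work is that of Lyu and Lin \cite{LL}. They take $g$ and $\gamma$ constant on each component of $\Gamma$, and $q=0$ in \eqref{CC}. They prove two-term expansions with remainder $o(h)$ within distance $O(h)$ of $\Gamma$, and exponential bounds farther inside. Lin and Lyu \cite{LL2} recently extended the two-term expansion to charges $q$ proportional to $h$ and showed that smaller charges do not affect the leading order. For $|q|\sim\e^\vartheta$ with $0<\vartheta<1/2$ they obtain a lower bound showing that the boundary potential diverges.

For fixed $q\ne0$, precise asymptotics are known in symmetric geometries: on an interval \cite{L11,L16}, for two species in a ball \cite{L19}, and for one species on an interval \cite{LLL}. Those papers found the width $\e$ and the logarithmic potential drop. In general domains, \cite{L14,L19} give estimates, including lower bounds for the blow-up, but no profile. Curvature corrections for a different nonlocal equation appear in \cite{LMY}. We remove the restriction on $q$ in general domains, and we pass from two terms to all orders.

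We begin with the local problem. For $s\in\R$ consider
\begin{equation}\label{loc}
\e\Delta u=P'(u)\quad\text{in }\Omega,\qquad u+\gamma h\,\partial_\nu u=s-g\quad\text{on }\Gamma ,
\end{equation}
where $u$ stands for $s-\phi_\e$ and $P$ satisfies
\begin{itemize}
\item[(A3)] $P\in C^\infty(\R)$, $P(0)=P'(0)=0$, $P''\ge\kappa>0$, $P''(0)\le\kappa^{-1}$, and $|P^{(k)}|\le K_kP''$ on $\R$ for all $k\ge0$.
\end{itemize}
Put $\mu=\sqrt{P''(0)}$. Let $\delta(x)=\operatorname{dist}(x,\Gamma)$ and let $p=p(x)$ be a nearest boundary point. Fix $\delta_0>0$ such that $x=p-r\nu(p)$ defines smooth coordinates for $0\le r\le2\delta_0$. In these coordinates
\[
\Delta=\partial_r^2+\mathcal H(r,p)\partial_r+\Delta_r .
\]
Here $\Delta_r$ is the Laplace--Beltrami operator of the parallel surface, and $\mathcal H(0,p)=-(d-1)H(p)$ with $H$ the mean curvature. Setting $r=ht$ and expanding in $h$ gives formally $\e\Delta=\partial_t^2+\sum_{n\ge1}h^nD_n$, where
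\[
D_1=-(d-1)H\partial_t,\qquad
D_n=\frac{t^{n-1}}{(n-1)!}\,\partial_r^{n-1}\mathcal H\big|_{r=0}\,\partial_t+\frac{t^{n-2}}{(n-2)!}\,\partial_r^{n-2}\Delta_r\big|_{r=0}\quad(n\ge2).
\]
The profiles $U_n(t,p)$ are the solutions on $t\ge0$, tending to $0$ at infinity, of
\begin{align}
&U_0''=P'(U_0),\qquad U_0(0)-\gamma U_0'(0)=s-g,\label{U0}\\
&-U_n''+P''(U_0)U_n=\sum_{k=1}^nD_kU_{n-k}-\sum_{k=2}^n\frac{P^{(k+1)}(U_0)}{k!}\sum_{\substack{n_1+\dots+n_k=n\\ n_l\ge1}}U_{n_1}\cdots U_{n_k},\qquad U_n(0)-\gamma U_n'(0)=0.\label{Un}
\end{align}
They are constructed in Appendix A. Let $\chi$ be a smooth cutoff equal to $1$ on $(-\infty,\delta_0/2]$ and to $0$ on $[\delta_0,\infty)$, and set
\[
u^{(N)}(x)=\chi(\delta(x))\sum_{n=0}^Nh^nU_n(\delta(x)/h,p(x)).
\]

\begin{theorem}\label{T1}
Let $N\ge0$ and $0<\theta<1$. There are $C,h_0>0$, independent of $s$ and depending on $P$ only through the constants in (A3), such that for $0<h\le h_0$ the solution of \eqref{loc} satisfies
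\begin{equation}\label{main}
|u-u^{(N)}|+\frac{h}{\sqrt{P''(u)}}\,|\nabla(u-u^{(N)})|\le Ch^{N+1}e^{-\theta\mu\delta/h}\quad\text{on }\overline\Omega .
\end{equation}
\end{theorem}

\begin{remark}
For \eqref{PB}, take $s=\phi^*$ and $P'(u)=f(\phi^*-u)$. The solution is bounded by the maximum principle, so we may change $P''$ to $\cosh u$ for large $|u|$, and then (A3) holds. The case $N=1$ gives \cite[Theorem 1]{LL} with remainder $O(\e)$ on all of $\overline\Omega$. For bounded data, the construction of such expansions is classical (cf.\ \cite{BF,Fife}). The point of Theorem \ref{T1} is its uniformity in $s$: below, $s$ will be as large as $1/h$.
\end{remark}

We turn to \eqref{CC}--\eqref{BC}, which has a unique smooth solution (Proposition \ref{diffeo}). Suppose first that $z_1>0>z_I$. For $c\in[0,\infty)^I$ with $z\cdot c=0$, put
\[
P_c(u)=\sum_ic_i(e^{z_iu}-1).
\]
There is a unique pair $(c_\e,\phi_\e^*)$ with $z\cdot c_\e=0$ and $\rho_{i,\e}=c_{i,\e}e^{z_i(\phi_\e^*-\phi_\e)}$. These are the bulk concentrations and the bulk potential. Write $u^{(N)}[c,s]$ for the approximation built from $P_c$ and $s$, and define
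\[
M_i^{(N)}(c,s)=c_i\int_\Omega e^{z_iu^{(N)}[c,s]}\dd x .
\]

\begin{theorem}\label{T2}
Assume $z_1>0>z_I$. Let $m$ lie in a compact set $\K\subset(0,\infty)^I$; it may depend on $\e$, and no condition is placed on $q$. The following hold for small $\e$, with constants in (a) and (b) uniform for $m\in\K$.
\begin{itemize}
\item[(a)] $L^{-1}\le\sum_ic_{i,\e}\le L$ for a constant $L$. For every $N\geq 0$ and $0<\theta<1$, estimate \eqref{main} holds with $u=\phi_\e^*-\phi_\e$, $P=P_{c_\e}$ and $s=\phi_\e^*$.
\item[(b)] Let $N\ge1$ and fix $L$ large. The algebraic system
\begin{equation}\label{alg}
M^{(N)}(c,s)=m,\qquad z\cdot c=0
\end{equation}
has a solution with $c\in(0,\infty)^I$ and $L^{-1}\le\sum_ic_i\le L$. Every such solution satisfies
\[
|\phi_\e^*-s|+\max_i|\log(c_{i,\e}/c_i)|+\big\|\phi_\e-s+u^{(N)}[c,s]\big\|_{L^\infty(\Omega)}\le Ch^N .
\]
\item[(c)] Suppose $m=m^0+hm^1$ with $m^0,m^1$ fixed and $z\cdot m^0=0$. Then $c_\e$ and $\phi_\e^*$ have complete asymptotic expansions in powers of $h$. Their limits are $c^0=m^0/|\Omega|$ and the unique $s$ for which the profile built from $(c^0,s)$ satisfies $-\int_\Gamma U_0'(0,p)\dd S=z\cdot m^1$. Moreover, there are profiles $\Phi_n$, independent of $\e$, such that for all $N\ge0$ and $\lambda<(\sum_iz_i^2c_i^0)^{1/2}$,
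\[
\phi_\e=\phi_\e^*+\chi(\delta)\sum_{n=0}^Nh^n\Phi_n(\delta/h,p)+R_\e,\qquad |R_\e|+h|\nabla R_\e|\le Ch^{N+1}e^{-\lambda\delta/h}\quad\text{on }\overline\Omega .
\]
\end{itemize}
\end{theorem}

Part (c) extends \cite[Theorem 2]{LL} (where $m^1=0$) and the expansions in \cite[Theorem 2(i)]{LL2} to all orders and to variable data. Parts (a) and (b) cover every larger charge as well.

Next we make the limit explicit for fixed $q\neq0$, now allowing any signs of the valences. Reversing the signs of $z,\phi_\e,g$, we may assume $q>0$. Let $j$ be the smallest index with $\sum_{i\le j}z_im_i\ge q$. Then $z_j>0$. Define
\begin{equation}\label{greedy}
a_i=m_i\ \ (i<j),\qquad a_j=\frac1{z_j}\Big(q-\sum_{i<j}z_im_i\Big),\qquad a_i=0\ \ (i>j),\qquad \bar c=\frac{m-a}{|\Omega|}.
\end{equation}
Put $\tau=q/\int_\Gamma\gamma^{-1}\dd S$ in the Robin case and $\tau=0$ in the Dirichlet case. In the Robin case, $\langle\cdot\rangle$ denotes the average over $\Gamma$ with weight $\gamma^{-1}$. By Proposition \ref{inner}, there are unique constants $b_1,\dots,b_j>0$ and a unique profile $W(y,p)$, $y\ge0$, such that
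\begin{gather}
W''=\sum_{i\le j}z_ib_ie^{z_iW},\qquad W'(\infty,p)=0,\qquad \int_\Gamma\int_0^\infty b_ie^{z_iW}\dd y\dd S=a_i\quad(i\le j),\label{W1}\\
W(0,\cdot)=-g\ \ \text{(Dirichlet)},\qquad\text{or}\qquad -W'(0,\cdot)=\tau/\gamma\ \text{ and }\ \langle W(0,\cdot)+g\rangle=0\ \ \text{(Robin)}.\label{W2}
\end{gather}
Set $b_i=0$ for $i>j$. If $z_I<0$, let $\mathcal U$ be the solution of $\mathcal U''=P_{\bar c}'(\mathcal U)$ on $(0,\infty)$ with $\mathcal U(0^+)=+\infty$ and $\mathcal U(\infty)=0$.

\begin{theorem}\label{T3}
Fix $m$ with $q>0$ and let $\e\to0^+$.
\begin{itemize}
\item[(a)] For each $T>0$, uniformly for $p\in\Gamma$ and $0\le y\le T$,
\[
\phi_\e(p-\e y\nu)=\tau/h-W(y,p)+o(1),\qquad \e\nabla\phi_\e(p-\e y\nu)=W'(y,p)\nu+o(1).
\]
As measures on $\overline\Omega$, $\ \rho_{i,\e}\dd x\rightharpoonup\bar c_i\dd x+\big(\int_0^\infty b_ie^{z_iW}\dd y\big)\dd S$.
\item[(b)] If $z_I<0$, then $c_\e\to\bar c$. For each $t_0>0$, $\phi_\e=\phi_\e^*-\mathcal U(\delta/h)+o(1)$ uniformly on $\{\delta\ge t_0h\}$. The potential drop $\Lambda=\phi_\e^*-\tau/h$ behaves as follows.
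\begin{itemize}
\item[(i)] If $a_j<m_j$, then $\Lambda=z_j^{-1}\log\big(b_j/(\e\bar c_j)\big)+o(1)$, and uniformly on $\Omega$
\begin{equation}\label{comp1}
\phi_\e=\frac\tau h-W\Big(\frac\delta\e,p\Big)-\mathcal U\Big(\frac\delta h\Big)-\frac1{z_j}\log\frac{z_j^2\bar c_j\delta^2}{2\e}+o(1).
\end{equation}
\item[(ii)] If $a_j=m_j$, put $k=j+1$ and $\ell=\log(1/\e)$. Then $z_k>0$ and
\[
\Lambda=O(1)+\begin{cases}
\dfrac{2}{z_j+z_k}\,\ell&\text{if }2z_k>z_j,\\[3mm]
\dfrac4{3z_j}\,\ell-\dfrac2{3z_j}\log\ell&\text{if }2z_k=z_j,\\[3mm]
\dfrac{3z_j-2z_k}{z_j(2z_j-z_k)}\,\ell&\text{if }2z_k<z_j.
\end{cases}
\]
\end{itemize}
\item[(c)] If $z_I>0$, so that $j=I$ and $a=m$, then uniformly on $\Omega$
\begin{equation}\label{comp2}
\phi_\e=\frac\tau h-W\Big(\frac\delta\e,p\Big)-\frac1{z_I}\Big(\mathcal V+\log\frac{\delta^2}2\Big)+o(1).
\end{equation}
Here $\mathcal V$ is the unique solution of $\Delta\mathcal V=e^{\mathcal V}$ in $\Omega$ with $\mathcal V+\log(\delta^2/2)\to0$ at $\Gamma$.
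\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{greedy}, the layer takes species in decreasing order of valence until it holds the charge $q$. The limiting surface charge $-W'(0,p)$ is a local function of the data, up to the constants $b_i$ and $\tau$; it is not the equilibrium distribution of a conductor. For example, let $z=(1,-1)$, $m_1>m_2$ and $\gamma\equiv0$, and put $Z=\int_\Gamma e^{-g/2}\dd S$. Then the surface charge is $qe^{-g/2}/Z$, and
\[
W=-2\log\Big(e^{g/2}+\frac{qy}{2Z}\Big),\qquad \phi_\e^*=\log\frac{q^2|\Omega|}{2\e m_2Z^2}+o(1).
\]
The function $\mathcal V$ in (c) is the classical Bieberbach--Rademacher solution (cf.\ \cite{LM}).
\end{remark}

In the range between Theorem \ref{T2}(c) and Theorem \ref{T3}, the lower bound of \cite[Theorem 2(iii)]{LL2} becomes an asymptotic formula.

\begin{corollary}\label{C1}
Assume $z_1>0>z_I$, $m\in\K$, $q\to0$ and $q/h\to\infty$. Then $\phi_\e=\tau/h+O(1)$ on $\Gamma$. In the Robin and Dirichlet cases respectively,
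\[
\phi_\e^*=\frac\tau h+\Big\langle g+\frac1{z_1}\log\frac{\tau^2|\Omega|}{2\e m_1\gamma^2}\Big\rangle+o(1),\qquad
\phi_\e^*=\frac1{z_1}\log\frac{q^2|\Omega|}{2\e m_1\big(\int_\Gamma e^{-z_1g/2}\dd S\big)^2}+o(1).
\]
\end{corollary}

For Theorem \ref{T1}, we measure every residual against $P''(u)$, the inverse square of the local screening length in units of $h$. Constants then serve as barriers, however steep the layer is. For Theorem \ref{T2}, we freeze the nonlocal coefficients, as in \cite{LL}, and prove that the solution depends on $m$ with Lipschitz constant $O(1/h)$. This is a counterpart, valid at every charge, of the bound of order $h$ on the first eigenvalue found in \cite{LL2} at neutral equilibria. For Theorem \ref{T3}, we pass to the limit in the mass constraints and identify the limit by convexity.

We use the following notation.
\begin{itemize}
\item $C$ is a positive constant independent of $\e$, $s$ and $p$. We write $A\asymp B$ if $C^{-1}B\le A\le CB$.
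\item Primes on profiles are derivatives in $t$ or $y$. Tangential derivatives $\partial_p^\alpha$ are taken in a fixed finite atlas of $\Gamma$.
\item $S(u)=\operatorname{sgn}(u)\sqrt{2P(u)}$ and $\omega(t,p)=\sqrt{P''(U_0(t,p))}$.
\end{itemize}
Sections 2, 3 and 4 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}. The ordinary differential equations are treated in Appendices A and B.

\section{Proof of Theorem \ref{T1}}
Problem \eqref{loc} obeys the comparison principle, and large constants are sub- and supersolutions. So it has a unique smooth solution. From (A3) we have
\begin{equation}\label{slow}
e^{-K_3|v|}\le P''(u+v)/P''(u)\le e^{K_3|v|}.
\end{equation}
Proposition \ref{prof} gives, for every $\theta<1$ and uniformly in $s$,
\begin{equation}\label{pe}
\begin{gathered}
|U_0|\le Ce^{-\mu t}\ \ (t\ge1),\qquad |U_0'|\le C\omega e^{-\mu t}\ \ (t\geq0),\\
|\partial_p^\alpha U_n|+\omega^{-1}|\partial_p^\alpha U_n'|\le Ce^{-\theta\mu t}\quad\text{if }(n,\alpha)\ne(0,0).
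\end{gathered}
\end{equation}

\subsection{Estimate of the residual}
The function $u^{(N)}$ satisfies the boundary condition exactly. We claim that for every $\theta<1$,
\begin{equation}\label{res}
|\e\Delta u^{(N)}-P'(u^{(N)})|\le Ch^{N+1}P''(u^{(N)})e^{-\theta\mu\delta/h}\quad\text{in }\Omega .
\end{equation}
Take $\theta<\theta'<1$, and first let $\delta\le\delta_0/2$. Apply Taylor's formula to the coefficients of $\Delta$. Only derivatives of $U_n$ occur, so \eqref{pe} gives
\[
\e\Delta U_n=U_n''+\sum_{k=1}^{N-n}h^kD_kU_n+O\big(h^{N-n+1}(1+t)^{N+1}\omega e^{-\theta'\mu t}\big).
\]
Also $|u^{(N)}-U_0|\le Che^{-\theta'\mu t}$. By (A3) and \eqref{slow}, $P'(u^{(N)})$ differs from its Taylor polynomial of degree $N$ in $h$ by $O(h^{N+1}\omega^2e^{-\theta'\mu t})$. The terms of order at most $N$ cancel by \eqref{U0}--\eqref{Un}. Since $P''(u^{(N)})\asymp\omega^2\ge\kappa$, we get \eqref{res} there.

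Where $\delta\ge\delta_0/2$, both $u^{(N)}$ and $\e\Delta u^{(N)}$ are $O(e^{-\theta'\mu\delta/h})$, which is $O(h^{N+1}e^{-\theta\mu\delta/h})$. This proves \eqref{res}.

\subsection{Estimate of the remainder}
Let $w=u-u^{(N)}$. For $0<\eta\le1$, \eqref{slow} gives
\[
\pm\big[P'(u^{(N)}\pm\eta)-P'(u^{(N)})\big]\ge e^{-K_3}\eta P''(u^{(N)}).
\]
By \eqref{res}, $u^{(N)}\pm Kh^{N+1}$ are therefore a super- and a subsolution, if $K$ is large and $h$ is small. Hence $|w|\le Kh^{N+1}$.

To obtain the exponential factor, fix $\theta<\theta'<\theta''<1$. There is $\tilde\delta\in C^\infty(\overline\Omega)$ with $\theta\delta\le\tilde\delta\le\theta'\delta$ and $|\nabla\tilde\delta|\le\theta'$: mollify $\delta$ away from $\Gamma$ and multiply by $(\theta+\theta')/2$. Put $V=\int_0^1P''(u^{(N)}+\xi w)\dd\xi$. By \eqref{pe}, we can fix $T$ such that $(\theta''\mu)^2\le V\le C$ on $\{\delta\ge Th\}$ for small $h$. On this set, \eqref{res} with $\theta'$ shows that $B=e^{-\mu\tilde\delta/h}$ satisfies
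\[
|-\e\Delta w+Vw|\le Ch^{N+1}B,\qquad -\e\Delta B+VB\ge(V-\theta'^2\mu^2-Ch)B\ge B/C .
\]
Also $B\ge1/C$ on $\{\delta\le Th\}$. The maximum principle gives $|w|\le Ch^{N+1}B\le Ch^{N+1}e^{-\theta\mu\delta/h}$ on $\overline\Omega$.

For the gradient, let $l(x)=h/\sqrt{P''(u^{(N)}(x))}\le Ch$. By \eqref{pe} and (A3), $|\nabla l|\le Cl|\nabla u^{(N)}|\le C$. Hence $l\asymp l(x_0)$ within distance $l(x_0)/C$ of any $x_0\in\overline\Omega$. Rescale this neighborhood by $l(x_0)$. By \eqref{res} and the bound on $w$, the rescaled function and its Laplacian are both $O(h^{N+1}e^{-\theta\mu\delta(x_0)/h})$. On the boundary it satisfies $w=0$, or $\partial_\nu w+l(x_0)(\gamma h)^{-1}w=0$ with a coefficient bounded in $C^1$. The local Calder\'on--Zygmund estimates \cite{ADN} and the Sobolev embedding give the same bound for $l(x_0)|\nabla w(x_0)|$. Since $P''(u)\asymp P''(u^{(N)})$, this proves \eqref{main}.\qed

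\section{Proof of Theorem \ref{T2}}
\subsection{The mass map}
For $\beta\in\R^I$, let $\phi[\beta]$ solve
\[
-\e\Delta\phi=\sum_iz_i\rho_i,\qquad \rho_i=e^{\beta_i-z_i\phi},
\]
with condition \eqref{BC}, and put $M_i(\beta)=\int_\Omega\rho_i\dd x$. The solution is unique by comparison. If the valences have both signs, constants are sub- and supersolutions. If all $z_i>0$, then $\min g$ is a subsolution, and the linear problem with right-hand side frozen at $\min g$ provides a supersolution. The case of negative valences is symmetric. By the implicit function theorem, $\phi[\beta]$ is smooth in $\beta$.

Denote by a dot the derivative in the direction $\dot\beta_i=z_i\zeta_i$, and put $v=\dot\phi$. Then
\begin{equation}\label{lin}
-\e\Delta v+\sum_iz_i^2\rho_i(v-\zeta_i)=0\ \text{ in }\Omega,\qquad v+\gamma h\partial_\nu v=0\ \text{ on }\Gamma ,
\end{equation}
and $\dot M_i=z_i\int_\Omega\rho_i(\zeta_i-v)\dd x$. Testing \eqref{lin} with $v$ gives
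\begin{equation}\label{quad}
\dot\beta\cdot\dot M=\e\int_\Omega|\nabla v|^2\dd x+h\int_\Gamma\frac{v^2}\gamma\dd S+\sum_iz_i^2\int_\Omega\rho_i(v-\zeta_i)^2\dd x .
\end{equation}
Here and in the next proof, the boundary integral is omitted in the Dirichlet case.

The unique solvability in the following statement is known for the standard boundary conditions \cite{L14}. We include a proof because we need the map $M$.

\begin{proposition}\label{diffeo}
For any nonzero valences, $M:\R^I\to(0,\infty)^I$ is a diffeomorphism. The unique solution of \eqref{CC}--\eqref{BC} is $\phi[M^{-1}(m)]$.
\end{proposition}
\begin{proof}
With $\phi=\phi[\beta]$, set
\[
\mathcal F(\beta)=\frac\e2\int_\Omega|\nabla\phi|^2\dd x+\frac h2\int_\Gamma\frac{(\phi-g)^2}\gamma\dd S+\sum_iM_i(\beta).
\]
The equation for $\phi$ gives $\nabla\mathcal F=M$. By \eqref{quad}, $DM$ is positive definite, so $M$ is an injective local diffeomorphism. Let $\bar\phi$ be the mean of $\phi$ over $\Omega$, and put $y_i=\beta_i-z_i\bar\phi$. The Poincar\'e and Jensen inequalities give
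\[
\mathcal F(\beta)-m\cdot\beta\ge C_\e^{-1}\bar\phi^2-C_\e-q\bar\phi+\sum_i\big(|\Omega|e^{y_i}-m_iy_i\big).
\]
The right-hand side tends to infinity with $|\beta|$. At a minimum point $M(\beta)=m$. Finally, the solutions of \eqref{CC}--\eqref{BC} are exactly the functions $\phi[\beta]$ with $M(\beta)=m$.
\end{proof}

From now on in this section $z_1>0>z_I$. Then $\beta_i=\log c_i+z_is$ is a smooth bijection between $\beta$ and the pairs $(c,s)$ with $c\in(0,\infty)^I$ and $z\cdot c=0$. The function $u=s-\phi[\beta]$ solves \eqref{loc} with $P=P_c$, and $\rho_i=c_ie^{z_iu}$.

\begin{proposition}\label{bulk}
If $M(\beta)\in\K$, then $\sum_ic_i\asymp1$. Whenever $\sum_ic_i\asymp1$, the function $P_c$ satisfies (A3) with uniform constants.
\end{proposition}
\begin{proof}
Since $P_c\ge0$, we have $\sum_ic_ie^{z_iu}\ge\sum_ic_i$. Integration gives $|\Omega|\sum_ic_i\le\sum_iM_i$. For the lower bound we use the maximum principle. If $s\ge\min g$, then $u\ge\min g-\max g$, so $M_I\le Cc_I$ because $z_I<0$. If $s<\min g$, then $u\le0$, so $M_1\le|\Omega|c_1$. The last assertion follows from $P_c''\asymp\sum_ic_ie^{z_iu}\ge\sum_ic_i$.
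\end{proof}

Proposition \ref{bulk} and Theorem \ref{T1} prove Theorem \ref{T2}(a). No individual $c_i$ needs a lower bound, which matters because some may tend to zero.

\subsection{Stability with respect to the masses}
\begin{proposition}\label{stab}
If $h$ is small and $M(\beta),M(\tilde\beta)\in\K$, then
\[
|s-\tilde s|+\max_i|\log(c_i/\tilde c_i)|+\|\phi[\beta]-\phi[\tilde\beta]\|_{L^\infty(\Omega)}\le Ch^{-1}|M(\beta)-M(\tilde\beta)|.
\]
\end{proposition}
\begin{proof}
We may assume that $\K$ is convex. Fix $i$ and let $r_i(p)=\int_0^{2h}\rho_i(p-r\nu)\dd r$. By Theorem \ref{T1} and \eqref{pe}, $|u|\le C$ on $\{\delta\ge h\}$, so $\rho_i\asymp c_i$ there. Therefore
\[
M_i\le Cc_i+\int_{\{\delta<h\}}\rho_i\dd x\le Ch^{-1}\int_\Gamma r_i\dd S .
\]
The bound $|\partial_pU_0|\le C$ and Theorem \ref{T1} show that the values of $r_i$ on one component of $\Gamma$ are comparable. Hence $r_i\ge h/C$ on some component $\Gamma_i$.

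On the normal segment of length $2h$ at $p\in\Gamma_i$ we have
\[
r_i\zeta_i^2\le2\int_0^{2h}\rho_i(v-\zeta_i)^2\dd r+2r_i\sup v^2,\qquad
h\sup v^2\le2hv(p)^2+4\e\int_0^{2h}(\partial_rv)^2\dd r .
\]
Multiply the first inequality by $h/(Cr_i)\le1$, insert the second, and integrate over $\Gamma_i$. By \eqref{quad}, $h\zeta_i^2\le C\dot\beta\cdot\dot M$. As this holds for every $i$, we obtain $|\zeta|\le Ch^{-1}|\dot M|$.

The maximum principle for \eqref{lin} gives $|v|\le\max_i|\zeta_i|$. Differentiating $z\cdot c=0$ gives $\dot s=\sum_iz_i^2c_i\zeta_i/\sum_iz_i^2c_i$, and $\dot c_i/c_i=z_i(\zeta_i-\dot s)$. The claim follows by integrating along the segment from $M(\beta)$ to $M(\tilde\beta)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(b) and (c)}
If $\sum_ic_i\asymp1$, Theorem \ref{T1} gives
\begin{equation}\label{MM}
M_i(\beta)=M_i^{(N)}(c,s)\big(1+O(h^{N+1})\big).
\end{equation}
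Regard $M^{(N)}$ as a function of $\beta$. Take a closed ball of fixed radius about $m$ in $(0,\infty)^I$. By Proposition \ref{bulk} and \eqref{MM}, the continuous map $\tilde m\mapsto m+\tilde m-M^{(N)}(M^{-1}(\tilde m))$ sends this ball into itself for small $h$. Brouwer's theorem gives a fixed point, and hence a solution of \eqref{alg}. For any solution as in (b), \eqref{MM} gives $|M(\beta)-m|\le Ch^{N+1}$. Proposition \ref{stab} (on a slightly larger compact set) and Theorem \ref{T1} now prove (b).

For (c), let $\mathcal J(r,p)$ be the Jacobian of the boundary coordinates on $0\le r\le\delta_0$, extended smoothly with compact support in $r$. Then $M^{(N)}=|\Omega|c+hJ$, where
\[
J_i(c,s,h)=c_i\int_\Gamma\int_0^\infty\Big(e^{z_i\chi(ht)\sum_{n\le N}h^nU_n}-1\Big)\mathcal J(ht,p)\dd t\dd S .
\]
By Proposition \ref{prof}, the profiles are smooth in $(c,s)$ with exponentially decaying derivatives. So $J$ is smooth in $(c,s,h)$ near $h=0$. Let $\pi$ be the orthogonal projection onto $z^\perp$. For $h>0$, system \eqref{alg} is equivalent to
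\begin{equation}\label{ift}
|\Omega|c+h\pi J=m^0+h\pi m^1,\qquad z\cdot J=z\cdot m^1,\qquad c\in z^\perp .
\end{equation}
At $h=0$ the first equation gives $c=c^0$, and
\[
z\cdot J=\int_\Gamma\int_0^\infty P_c'(U_0)\dd t\dd S=\int_\Gamma S(U_0(0,p))\dd S .
\]
Since $U_0(0)+\gamma S(U_0(0))=s-g$, this is a bijection of $\R$ as a function of $s$, with derivative $\int_\Gamma S'/(1+\gamma S')\dd S>0$. Thus \eqref{ift} has a unique solution at $h=0$, and its Jacobian there is triangular and invertible. The implicit function theorem gives a solution $(c(h),s(h))$ that is smooth in $h$.

By (b), $(c_\e,\phi_\e^*)=(c(h),s(h))+O(h^N)$. As $N$ is arbitrary, $c_\e$ and $\phi_\e^*$ have complete asymptotic expansions. Insert these into the profiles in (a), and apply Taylor's formula in the weighted spaces of Proposition \ref{prof}. Collecting powers of $h$ defines the $\Phi_n$. The bound on $R_\e$ follows because $u$ is now bounded and $\mu^2\to\sum_iz_i^2c_i^0$.\qed

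\section{Proof of Theorem \ref{T3}}
Put $w_\e=\tau/h-\phi_\e$. Then \eqref{BC} and the divergence theorem give
\begin{equation}\label{wbc}
\e\gamma\partial_\nu w_\e+h(w_\e+g)=\tau\ \text{ on }\Gamma,\qquad \e\int_\Gamma\partial_\nu w_\e\dd S=q .
\end{equation}
In particular, $\langle w_\e+g\rangle=0$ in the Robin case.

\subsection{Boundary values and masses}
In Sections 4.1--4.3 we assume $z_1>0>z_I$. We write $c=c_\e$, $s=\phi_\e^*$ and $u=s-\phi_\e=\Lambda+w_\e$. The functions $S$ and $U_0$ are those of $P_c$ and $s$. Define
\[
U^0(p)=U_0(0,p),\qquad W_\e^0=U^0-\Lambda,\qquad b_{i,\e}=\e c_ie^{z_i\Lambda},\qquad \Sigma_\e(w)=hS(\Lambda+w),\qquad \sigma_\e=\Sigma_\e(W_\e^0).
\]
By \eqref{Sest} and the formula for $P_c$,
\begin{equation}\label{Sig}
\Sigma_\e(w)^2=2\sum_ib_{i,\e}e^{z_iw}-2\e\sum_ic_i\asymp\sum_ib_{i,\e}e^{z_iw}\qquad\text{for }w\ge1-\Lambda .
\end{equation}

\begin{lemma}\label{bd}
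Let $m\in\K$ and $q/h\to\infty$. Then $U^0\to\infty$ uniformly, $W_\e^0=O(1)$, $\sigma_\e\asymp q$, and
\begin{equation}\label{bdrel}
\gamma\sigma_\e+h(W_\e^0+g)=\tau,\qquad \int_\Gamma\sigma_\e\dd S=q(1+O(h)).
\end{equation}
In the Robin case $\langle W_\e^0+g\rangle=O(h)$. Moreover,
\begin{equation}\label{mass}
m_i=|\Omega|c_i+\int_\Gamma n_{i,\e}\dd S+O(h),\qquad n_{i,\e}(p)=\int_{1-\Lambda}^{W_\e^0(p)}\frac{b_{i,\e}e^{z_iw}}{\Sigma_\e(w)}\dd w .
\end{equation}
The last integrand is at most $C(b_{i,\e}e^{z_iw})^{1/2}$. In particular, $n_{i,\e}=O(h)$ if $z_i<0$, and $n_{i,\e}\le C\sigma_\e$ if $z_i>0$.
\end{lemma}
\begin{proof}
The boundary condition in \eqref{U0} reads $U^0+\gamma S(U^0)=s-g$, which is the first identity in \eqref{bdrel}. By \eqref{Sest}, $\omega(0,p)\le C(1+|S(U^0)|)$. So Theorem \ref{T2}(a) with $N=0$ gives, on $\Gamma$,
\begin{equation}\label{flux}
w_\e=W_\e^0+O(h),\qquad \e\partial_\nu w_\e=\sigma_\e+O(h|\sigma_\e|+h^2).
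\end{equation}
If $s$ were bounded above along a sequence, we would have $\sigma_\e\le Ch$, hence $q\le Ch$. Thus $s\to\infty$, and $U^0\to\infty$ uniformly.

Next, $U^0$ has bounded oscillation on $\Gamma$. Indeed, suppose $U^0(p)\ge U^0(p')+A$ with $A$ a large constant. Since $S'/S\asymp1$ on $[1,\infty)$, we get $(\gamma S(U^0))(p)\ge(\gamma S(U^0))(p')$. This forces $g(p')-g(p)\ge A$, which is impossible. Consequently the values of $\sigma_\e$ are comparable. The assertions on $\sigma_\e$ and $W_\e^0$ now follow from \eqref{wbc} and \eqref{flux}.

The set $\{U_0\ge1\}$ lies in $\{\delta\le Ch\}$, by Lemma \ref{S}. On it, $u=U_0+O(h)$ and $\mathcal J=1+O(h)$. Off it, $|u|\le Ce^{-\mu\delta/(2h)}$. Splitting $m_i=c_i\int_\Omega e^{z_iu}\dd x$ accordingly and substituting $w=U_0-\Lambda$ gives \eqref{mass}. The bound on the integrand follows from \eqref{Sig}. For $z_i<0$, note that $(b_{i,\e}e^{z_iw})^{1/2}=h\sqrt{c_i}\,e^{z_i(\Lambda+w)/2}$.
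\end{proof}

\subsection{Identification of the limit}
Now fix $m$ with $q>0$. Lemma \ref{bd} and \eqref{Sig} give $\Lambda\to\infty$ and $\sum_ib_{i,\e}\asymp1$. Pass to a subsequence along which $c\to\hat c$ and $b_\e\to\hat b\neq0$. Clearly $\hat b_i=0$ if $z_i<0$.

The functions $\Sigma_\e$ converge locally uniformly to the strictly increasing function $\hat\Sigma=(2\sum_i\hat b_ie^{z_iw})^{1/2}$. By \eqref{bdrel}, $W_\e^0$ converges uniformly. The function $W_\e(y,p)=U_0(hy,p)-\Lambda$ solves $W_\e'=-\Sigma_\e(W_\e)$. It therefore converges, with its derivative and uniformly for bounded $y$, to a solution $\hat W$ of $\hat W'=-\hat\Sigma(\hat W)$ that satisfies \eqref{W2}. Dominated convergence in \eqref{mass} gives
\[
m_i=|\Omega|\hat c_i+\hat a_i,\qquad \hat a_i=\int_\Gamma\int_0^\infty\hat b_ie^{z_i\hat W}\dd y\dd S .
\]
Since $z\cdot\hat c=0$, we have $z\cdot\hat a=q$.

Let $l$ be the largest index with $\hat b_l>0$. For $i<l$,
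\begin{equation}\label{order}
c_i/c_l=(b_{i,\e}/b_{l,\e})\,e^{-(z_i-z_l)\Lambda}\to0 .
\end{equation}
Hence $\hat c_i=0$ and $\hat a_i=m_i$ for $i<l$. Also $0<\hat a_l\le m_l$, and $\hat a_i=0$ for $i>l$. Together with $z\cdot\hat a=q$, this forces $l=j$, $\hat a=a$ and $\hat c=\bar c$. Proposition \ref{inner} then gives $\hat b=b$ and $\hat W=W$, so the whole family converges.

The two pointwise formulas in (a) now follow from Theorem \ref{T2}(a), since $\omega\le C/h$ and $|\partial_pU_0|\le C$. Inserting a continuous test function in the proof of \eqref{mass} gives the convergence of the densities.

For (b), note that $t=\int_{U_0(t,p)}^{U^0(p)}\dd u/S(u)$, with $S(u)\ge e^{u/C}/C$ for $u\ge1$. Dominated convergence and \eqref{pe} give $U_0\to\mathcal U$ uniformly for $t\ge t_0$. This proves the first assertions of (b).

If $a_j<m_j$, then $\bar c_j>0$, and $\e c_je^{z_j\Lambda}\to b_j$ gives the formula for $\Lambda$. On $\{\delta\ge t_0h\}$, \eqref{comp1} follows from this formula and \eqref{Wasy}. It remains to treat $\delta\le t_0h$. Let $\Sigma$, $\mathcal W$ and $y_0$ be as in Appendix B, and let $A$ be large. For $A-\Lambda\le w\le C$, \eqref{Sig} and $\bar c_j>0$ give
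\[
\Sigma_\e(w)/\Sigma(w)=1+o(1)+O(e^{-A/C}).
\]
Integrating $\dd y=-\dd w/\Sigma_\e$, we find that wherever $U_0\ge A$,
\[
W_\e(y,p)=\mathcal W\big((y+y_0(p))(1+o(1)+O(e^{-A/C}))\big)=W(y,p)+o(1)+O(e^{-A/C}).
\]
The last step uses $|y\mathcal W'(y)|\le C$. If $t_0$ is small enough that $\mathcal U(t_0)>A$, this applies on $\{\delta\le t_0h\}$ for small $\e$. Finally, $\bar c_i=0$ for $i<j$, so $\mathcal U(t)+z_j^{-1}\log(z_j^2\bar c_jt^2/2)\to0$ as $t\to0$. Letting $\e\to0$, then $t_0\to0$, then $A\to\infty$ proves \eqref{comp1}.

\subsection{The case $a_j=m_j$}
Here $\sum_{i>j}z_im_i=0$ and $z_I<0$, so $z_k>0$. We have $c_j\to0$ and $c_k\to m_k/|\Omega|>0$. Multiply \eqref{mass} by $z_i$ and sum over $i>j$. Using $z\cdot c=0$ and \eqref{order}, we get
\begin{equation}\label{bal}
|\Omega|z_jc_j(1+o(1))=\sum_{i>j}z_i\int_\Gamma n_{i,\e}\dd S+O(h).
\end{equation}
The anions contribute $O(h)$, and $n_{i,\e}\le Cn_{k,\e}$ for the cations with $i>k$.

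Define $u_*$ by $c_j=e^{-(z_j-z_k)u_*}$, and put $D=\Lambda-u_*$. Then $u_*\to\infty$. Also $D\to\infty$, because $e^{-(z_j-z_k)D}\asymp b_{k,\e}/b_{j,\e}\to0$. For $1\le u\le U^0=\Lambda+O(1)$, \eqref{Sig} gives $S(u)^2\asymp c_je^{z_ju}+e^{z_ku}$. Splitting the integral at $u_*$, we obtain
\[
n_{k,\e}\asymp h\int_1^{U^0}\frac{e^{z_ku}\dd u}{(c_je^{z_ju}+e^{z_ku})^{1/2}}\asymp he^{z_ku_*/2}E(D),\qquad E(D)=\int_0^De^{(z_k-z_j/2)v}\dd v .
\]
This is much larger than $h$, so \eqref{bal} gives $c_j\asymp he^{z_ku_*/2}E(D)$. Take logarithms here and in $b_{j,\e}\asymp1$:
\[
(2z_j-z_k)u_*+2\log E(D)=\ell+O(1),\qquad z_ku_*+z_jD=\ell+O(1).
\]
If $2z_k>z_j$, then $2\log E(D)=(2z_k-z_j)D+O(1)$. If $2z_k<z_j$, then $\log E(D)=O(1)$. If $2z_k=z_j$, then $E(D)=D$; the first relation gives $u_*\le2\ell/(3z_j)+C$, and the second then gives $D\asymp\ell$. In each case, solving for $\Lambda=u_*+D$ yields (b)(ii).

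\subsection{Valences of one sign}
Assume $z_I>0$. Denote the constants in \eqref{W1}--\eqref{W2} by $b^*$, and let $b$ range over a compact neighborhood of $b^*$ in $(0,\infty)^I$. Put $\Pi(w)=\sum_ib_ie^{z_iw}$, and let $w$ solve
\begin{equation}\label{one}
\Delta w=\e^{-2}\Pi'(w)\ \text{ in }\Omega,\qquad \e\gamma\partial_\nu w+h(w+g)=\tau\ \text{ on }\Gamma .
\end{equation}
Then $\tau/h-w$ is one of the functions $\phi[\beta]$, with densities $\rho_i=\e^{-1}b_ie^{z_iw}$.

Let $\mathcal W$ and $y_0$ be the functions of Appendix B for this $b$. Extend $y_0$ to a smooth positive function on $\overline\Omega$ that is constant along normals near $\Gamma$. Let $\varrho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\delta$ near $\Gamma$. Set
\[
r=\varrho+\e y_0\asymp\delta+\e,\qquad w^0=\mathcal W(r/\e).
\]

\begin{lemma}\label{onelem}
For small $\e$, $|w-w^0|\le C(\delta+h)$ on $\overline\Omega$, uniformly in $b$.
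\end{lemma}
\begin{proof}
We have $|\nabla r|^2=1+O(r^2)$ and $\Delta r=O(1)$. So \eqref{Wasy} gives $|\Delta w^0-\e^{-2}\Pi'(w^0)|\le C_1/r$. It also gives a constant $\kappa_1>0$ such that, for $B\ge0$,
\[
\pm\e^{-2}\big[\Pi'(w^0\pm B)-\Pi'(w^0)\big]\ge\kappa_1\min(1,B)/r^2 .
\]
Let $-\Delta\psi=1$ in $\Omega$ and $\psi=0$ on $\Gamma$, so that $\psi\asymp\delta$. Take
\[
B=K\big(\psi+h(L+e^{-\varrho/\e})\big).
\]
Then $\Delta B\le-K+C_2Kh/r^2$, with $C_2$ independent of $K$ and $L$. Thus $w^0\pm B$ are a super- and a subsolution in $\Omega$ provided that
\[
C_1/r+C_2Kh/r^2\le K+\kappa_1\min(1,B)/r^2 .
\]
Choose $L=1+2C_2/\kappa_1$, then $K$ large, then $h$ so small that $KLh\le1$. Half of the last term absorbs $C_2Kh/r^2$. The other half, together with $K$, absorbs $C_1/r$. This follows from $B\ge Kr/C$ where $B\le1$, and from the arithmetic--geometric mean inequality where $B>1$.

In the Dirichlet case $w^0$ satisfies the boundary condition exactly. In the Robin case its boundary residual is $h(w^0+g)=O(h)$, whereas $\e\gamma\partial_\nu B+hB\ge K\gamma(h-C\e)$. The comparison principle gives $|w-w^0|\le B$.
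\end{proof}

By the lemma, $\rho_i\le C\e/r^2$. Dominated convergence shows, uniformly in $b$, that the masses $M_i$ converge to the integrals $\mathcal A_i$ of Appendix B. Also $w\to\mathcal W(y_0)$ on $\Gamma$. Define
\[
F_\e=(M_i-m_i)_{i\le I}\ \ \text{(Dirichlet)},\qquad F_\e=\big((M_i-m_i)_{i<I},\langle w+g\rangle\big)\ \ \text{(Robin)}.
\]
These continuous maps of $b$ converge uniformly to the map $F$ of Proposition \ref{inner}, which has a nondegenerate zero at $b^*$. By Brouwer degree, $F_\e$ has a zero $b_\e\to b^*$. In the Robin case, \eqref{one} gives $z\cdot M=q-h\int_\Gamma(w+g)\gamma^{-1}\dd S$, so $M_I=m_I$ at this zero as well. By uniqueness, $w=w_\e$ for $b=b_\e$.

Lemma \ref{onelem} now gives the first formula in (a) and the limit of the densities. For the gradient, rescale $\{\delta\le(T+1)\e\}$ by $\e$. There $w_\e-w^0$, its Laplacian and its boundary data are $O(h)$. The local estimates used in Section 2.2 give $\e|\nabla(w_\e-w^0)|\le Ch$ for $\delta\le T\e$.

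For (c), put $v_\e=z_Iw_\e+\log(z_I^2b_{I,\e}/\e^2)$. By Lemma \ref{onelem} and \eqref{Wasy},
\[
|v_\e+\log(\varrho^2/2)|\le C\delta+o(1)\quad\text{locally uniformly in }\Omega .
\]
Since $z_i>z_I$ for $i<I$, we also have $\Delta v_\e=e^{v_\e}+o(1)$ locally uniformly. Every subsequence therefore has a further subsequence converging locally to a solution of $\Delta\mathcal V=e^{\mathcal V}$ with $\mathcal V+\log(\delta^2/2)=O(\delta)$. Two such solutions coincide by the maximum principle, because their difference tends to zero at $\Gamma$. Hence $v_\e\to\mathcal V$.

With \eqref{Wasy}, this proves \eqref{comp2} on $\{\delta\ge\eta\}$ for each $\eta>0$. On $\{\delta\le\eta\}$ the error in \eqref{comp2} is $O(\eta)+o(1)$, by Lemma \ref{onelem}. Here we use that $b_\e\to b^*$ implies convergence of the profiles uniformly for $y\ge0$, again by \eqref{Wasy}. Letting $\eta\to0$ completes the proof of Theorem \ref{T3}.\qed

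\subsection{Proof of Corollary \ref{C1}}
By Lemma \ref{bd} and \eqref{flux}, $\phi_\e=\tau/h-W_\e^0+O(h)=\tau/h+O(1)$ on $\Gamma$. Since $q\to0$, \eqref{mass} gives $c=m/|\Omega|+o(1)$. As $U^0\to\infty$,
\[
\sigma_\e=h\,(2m_1/|\Omega|)^{1/2}e^{z_1U^0/2}(1+o(1)).
\]
In the Robin case, \eqref{bdrel} gives $\sigma_\e=(\tau/\gamma)(1+o(1))$. This determines $U^0$ up to $o(1)$, and $\Lambda=\langle U^0+g\rangle+O(h)$. In the Dirichlet case, insert $U^0=\phi_\e^*-g$ in $\int_\Gamma\sigma_\e\dd S=q(1+O(h))$.\qed

\section*{Final Remark}
For valences of one sign we prove only the leading order. Theorem \ref{T2} cannot hold there in its present form, since the interior profile $\mathcal V$ in \eqref{comp2} is not constant and solves a problem on all of $\Omega$. In Theorem \ref{T3}(b)(ii) we have not computed the bounded term, although \eqref{alg} determines it to any order.

\section*{Conclusion}
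The boundary layer of the CCPB equation can be described in a general smooth domain without electroneutrality. When both signs of charge are present, ordinary differential equations along the normals and finitely many algebraic equations give the solution to every order, uniformly in the total charge. A fixed net charge produces a second, thinner layer, whose composition is given by \eqref{greedy}.

\appendix
\section{Properties of the solutions to \eqref{U0}--\eqref{Un}}
The bound on $U_0$ below is a one-dimensional form of the Keller--Osserman estimate \cite{Ke,Os}.

\begin{lemma}\label{S}
The function $S$ is smooth, and
\begin{equation}\label{Sest}
|S(u)|\asymp\min(1,|u|)\sqrt{P''(u)},\qquad S'(u)\asymp\sqrt{P''(u)} .
\end{equation}
Problem \eqref{U0} has a unique solution. It satisfies $|U_0|\le Ce^{-\mu t}$ for $t\ge1$, and $|U_0'|\le C\omega e^{-\mu t}$ and $|(1/\omega)'|\le C$ for $t\ge0$.
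\end{lemma}
\begin{proof}
The function $P/u^2$ is smooth and positive, so $S$ is smooth. Integrating $P''$ and using \eqref{slow} and (A3), we get $|P'|\asymp\min(1,|u|)P''$ and $P\asymp\min(1,|u|)^2P''$. Since $SS'=P'$, this gives \eqref{Sest}. In particular $S'\asymp|S|$ for $|u|\ge1$, so $|S|\ge e^{|u|/C}/C$ there.

Problem \eqref{U0} is equivalent to $U_0'=-S(U_0)$ with $U_0(0)+\gamma S(U_0(0))=s-g$, and this has exactly one solution. Since $\int_{|u|\ge R}\dd u/|S|\le Ce^{-R/C}$ for $R\geq1$, we have $|U_0(1)|\le C$. From $S'\ge1/C$ we get exponential decay for $t\geq1$, and $S(u)=\mu u+O(u^2)$ improves the rate to $\mu$. The bound on $U_0'$ follows from \eqref{Sest}. Finally, $|(1/\omega)'|\le C|U_0'|/\omega\le C$.
\end{proof}

\begin{lemma}\label{ode}
Let $0<\theta<1$, $|R|\le\omega^2e^{-\theta\mu t}$ and $|g_0|\le1+\gamma\omega(0)$. The problem
\[
\mathcal LV:=-V''+\omega^2V=R,\qquad V(0)-\gamma V'(0)=g_0
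\]
has a unique bounded solution, and $|V|+|V'|/\omega\le Ce^{-\theta\mu t}$.
\end{lemma}
\begin{proof}
Let $Y=\exp(-\int_0^tS'(U_0))$. Since $S'^2+SS''=P''$, we have $\mathcal LY=0$. Also
\[
Y(0)-\gamma Y'(0)=1+\gamma S'(U_0(0))\asymp1+\gamma\omega(0).
\]
So $\pm(1+CY)$ are barriers. As $\omega^2\ge\kappa$, the maximum principle gives existence, uniqueness and $|V|\le C$. By Lemma \ref{S}, there is $T$, independent of $s$, such that $\mathcal Le^{-\theta\mu t}\ge C^{-1}\omega^2e^{-\theta\mu t}$ for $t\ge T$. A second comparison gives $|V|\le Ce^{-\theta\mu t}$, and then $|V''|\le C\omega^2e^{-\theta\mu t}$. The values of $\omega$ are comparable on $[t,t+1/(C\omega(t))]$. Interpolation on this interval bounds $V'$.
\end{proof}

\begin{proposition}\label{prof}
Problems \eqref{Un} have unique solutions, and \eqref{pe} holds. For $0<\lambda<\mu$, each $U_n$ depends smoothly on $(p,s)$, and on $c\in z^\perp\cap(0,\infty)^I$ if $P=P_c$, in the norm $\sup_te^{\lambda t}(|V|+|V'|+|V''|)$.
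\end{proposition}
\begin{proof}
By Lemma \ref{ode}, for fixed parameters the map $V\mapsto(\mathcal LV,V(0)-\gamma V'(0))$ is an isomorphism between the corresponding weighted spaces. Smoothness of $U_0$ follows from the implicit function theorem. Existence and smoothness of $U_n$ then follow by induction.

We prove \eqref{pe} for all $\theta<1$ by induction on $n$ and, for fixed $n$, on $|\alpha|$. Apply $\partial_p^\alpha$ to \eqref{U0} or \eqref{Un}. Then $\mathcal L\partial_p^\alpha U_n$ is a sum of terms of two kinds.
\begin{itemize}
\item A polynomial in $t$, with smooth coefficients on $\Gamma$, times a derivative already estimated. Undifferentiated $U_0$ does not occur, because the $D_k$ annihilate constants.
\item A factor $P^{(k)}(U_0)$ with $k\ge3$, times a nonempty product of functions $\partial_p^{\alpha'}U_{n'}$ already estimated, with $(n',\alpha')\ne(0,0)$.
\end{itemize}
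Each term is $O(\omega^2e^{-\theta\mu t})$; powers of $t$ are absorbed by using the induction hypothesis with a larger $\theta$. The boundary datum consists of $-\partial_p^\alpha g$ (if $n=0$) and multiples of $\partial_p^{\alpha-\alpha'}\gamma\,\partial_p^{\alpha'}U_n'(0)$ with $\alpha'<\alpha$. It does not contain $s$. By (A2), all derivatives of $\gamma$ are $O(\gamma)$, so the datum is $O(1+\gamma\omega(0))$. Lemma \ref{ode} closes the induction.
\end{proof}

\section{Properties of the solution to \eqref{W1}--\eqref{W2}}
In this appendix $z=(z_1,\dots,z_j)$ and $a=(a_1,\dots,a_j)$ have positive entries, and $z\cdot a=q$. For $b\in(0,\infty)^j$, put $\Sigma(w)=(2\sum_ib_ie^{z_iw})^{1/2}$. Define $\mathcal W$ on $(0,\infty)$ by $\int_{\mathcal W(y)}^\infty\dd w/\Sigma(w)=y$. Since $z_j/2\le\Sigma'/\Sigma\le z_1/2$, we have, locally uniformly in $b$,
\begin{equation}\label{Wasy}
-\mathcal W'=\Sigma(\mathcal W)\asymp y^{-1},\qquad \mathcal W''\asymp y^{-2},\qquad \mathcal W(y)=-\frac1{z_j}\log\frac{z_j^2b_jy^2}2+o(1)\quad\text{as }y\to\infty .
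\end{equation}
A solution of the differential equation in \eqref{W1} with $W'(\infty)=0$ decreases to $-\infty$, and hence satisfies $W'=-\Sigma(W)$. So $W=\mathcal W(y+y_0(p))$. For each $b$, the smooth function $y_0>0$ is determined by $W(0)=-g$ in the Dirichlet case, and by $\Sigma(W(0))=\tau/\gamma$ in the Robin case. Put $\mathcal A_i=\int_\Gamma\int_0^\infty b_ie^{z_iW}\dd y\dd S$, and define
\[
F(b)=\mathcal A-a\ \ \text{(Dirichlet)},\qquad F(b)=\big((\mathcal A_i-a_i)_{i<j},\langle W(0,\cdot)+g\rangle\big)\ \ \text{(Robin)}.
\]
In the Robin case $z\cdot\mathcal A=\int_\Gamma\tau\gamma^{-1}\dd S=q$ for all $b$. Thus in both cases \eqref{W1}--\eqref{W2} is equivalent to $F(b)=0$.

\begin{proposition}\label{inner}
The map $F$ has exactly one zero, and $DF$ is invertible there.
\end{proposition}
\begin{proof}
For $\xi\in\R^j$ let
\[
G(\xi)=\int_{-\infty}^0\Big(2\sum_ie^{\xi_i+z_iw}\Big)^{1/2}\dd w .
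\]
The integrand is $\sqrt2\,e^{Q/2}$, where $Q=\log\sum_ie^{\xi_i+z_iw}$. The Hessian of $Q$ is nonnegative with kernel spanned by $\mathbf 1=(1,\dots,1)$, and $\nabla Q\cdot\mathbf 1=1$. Hence $D^2G$ is positive definite. Moreover $G\ge C^{-1}\sum_ie^{\xi_i/2}$, so $G(\xi)-a'\cdot\xi$ is coercive whenever $a'$ has positive entries. If $b_i=e^{\beta_i}$ and $W(0)=w_0$, then
\[
\int_0^\infty b_ie^{z_iW}\dd y=\partial_iG(\beta+w_0z),\qquad z\cdot\nabla G(\beta+w_0z)=\Sigma(w_0).
\]

In the Dirichlet case, $F$ is the gradient in $\beta$ of $\int_\Gamma G(\beta-gz)\dd S-a\cdot\beta$. This function is coercive and has positive definite Hessian, which proves the claim.

In the Robin case, put
\[
\mathcal G(\beta)=\int_\Gamma\min_{w_0\in\R}\Big[G(\beta+w_0z)-\frac{\tau}{q\gamma}\,a\cdot(\beta+w_0z)\Big]\dd S .
\]
The minimum is attained where $\Sigma(w_0)=\tau/\gamma$, and $\nabla\mathcal G=\mathcal A-a$. The function $\mathcal G$ is invariant along $z$ and coercive modulo $z$. Its Hessian is an integral of Schur complements of $D^2G$, so it is nonnegative with kernel exactly $\R z$. Therefore $\mathcal A=a$ holds precisely on one line $\beta^0+\R z$. Replacing $\beta$ by $\beta+\lambda z$ replaces $W$ by $W-\lambda$. So $\langle W(0,\cdot)+g\rangle$ vanishes at exactly one point of that line and has nonzero derivative along it. Since $z\cdot\nabla\mathcal G\equiv0$, the first $j-1$ rows of $D_\beta F$ have kernel $\R z$. Hence $DF$ is invertible.
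\end{proof}

\end{document}
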